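# Simpler Approximate Distance Oracles Subject to Multiple Vertex Failures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an undirected graph with $n$ vertices and edge weights in $[1,W]$. A vertex-sensitive distance oracle receives two vertices and a set $D$ of at most $d$ failed vertices, and estimates their distance in $G-D$. Duan, Gu and Ren (SODA 2021) constructed two such oracles with query time $\mathrm{poly}(\log n,d,\log\log W)$. We give a short, self-contained, deterministic proof of their theorem, with better bounds:

- stretch $1+\epsilon$ in space $n^2\log W\cdot(\epsilon^{-1}\log n)^{O(d)}$;
- stretch $O(d\log^3 n)$ in space $\tilde O(n^2d^2\log(nW))$.

Both oracles rest on one greedy construction of low-degree trees. The proof needs no structural theorem for replacement paths and no expanders.

## 1 Introduction

When a few nodes of a network go down, one would like to learn the new distances without examining the whole network again. A *vertex-sensitive distance oracle* (VSDO) preprocesses a weighted undirected graph $G=(V,E)$ and a bound $d$. A query consists of a set $D$ of at most $d$ failed vertices and two vertices $u,v\notin D$. The oracle has *stretch* $\sigma$ if its answer always lies between $\delta_{G-D}(u,v)$ and $\sigma\cdot\delta_{G-D}(u,v)$, where $\delta_{G-D}$ denotes distance in $G-D$.

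Exact oracles of near-quadratic size have long been known for one failure [DTCR08] and for two [DP09]. For any number of *edge* failures, Chechik et al. obtained stretch $O(d)$ [CLPR12] and later $1+\epsilon$ [CCFK17]. Vertex failures are harder, since one vertex may take $n-1$ edges with it. Duan, Gu and Ren [DGR21] were the first to overcome this. The purpose of this paper is to prove their main theorem more simply.

### 1.1 Our Results

Throughout, $\tilde O$ hides $\mathrm{poly}(\log n)$ factors.

**Theorem 1.1 (main).** *For every $d\ge1$ and every constant $\epsilon>0$, undirected graphs with weights in $[1,W]$ have VSDOs with*

*(a) space $n^2\log W\cdot(\epsilon^{-1}\log n)^{O(d)}$, query time $\tilde O(d^8\epsilon^{-1}+d^4\log\log W)$ and stretch $1+\epsilon$;*

*(b) space $\tilde O(n^2d^2\log(nW))$, query time $\tilde O(d^4\log\log(nW))$ and stretch $O(d\log^3n)$.*

*Both are deterministic and can be built in time polynomial in their space bounds. Both can report a $u$-$v$ path in $G-D$, no longer than the answer, in additional time linear in its number of edges.*

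For comparison, [DGR21, Theorem 1.1] gives the following bounds for each constant $c\ge1$, with the same guarantees on preprocessing time and path reporting.

| | space | query time | stretch |
|---|---|---|---|
| (a) | $n^{2+1/c}\log W\cdot(\epsilon^{-1}\log n)^{O(d)}$ | $\tilde O(d^{2c+6}\epsilon^{-1}\log\log W)$ | $1+\epsilon$ |
| (b) | $\tilde O(n^{2+1/c}d^3\log(nW))$ | $\tilde O(d^{2c+9}\log\log(nW))$ | $O(d^{c+2}\log^6n)$ |

Theorem 1.1 implies these bounds for all $c\ge1$ at once. Apart from textbook algorithms, its proof uses one outside fact: the $j$-th prime is $O(j\log j)$.

### 1.2 A Brief Overview

**The proof of [DGR21].** That proof prepares $O(n^{1/c})$ hierarchies of source-restricted tree covers, so that the failures have low degree in at least one of them. Oracle (a) adapts the decision trees of [CCFK17] and at first takes cubic space. Reducing the space requires a structural theorem for replacement paths, two special classes of paths ("expaths" and "bipaths"), an exchange argument and a dynamic program. Oracle (b) is a separate construction, with a fault-tolerant reachability structure and two-dimensional range searching.

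We keep several of its ideas. Vertices have levels, a path is handled through its highest vertex, and damaged trees are described by Euler tour intervals. Our decision trees also branch on the highest level of a failure, and Lemma 3.1 is a variant of [DGR21, Lemma 3.5]. The rest is replaced as follows.

**One greedy hierarchy.** We grow trees along shortest paths, and stop using a vertex once too many paths have been attached to it. Such vertices form the next level. Every vertex then has low degree, so one hierarchy per distance scale serves all failure sets.

**Ports.** From the hierarchy at scale $r$ we define $\tilde O(nd^2)$ vertex sets, called *ports*, which do not depend on $D$. Given $D$, the neighborhood of the affected trees is covered by $\tilde O(d^3)$ ports. Within each of these, all distances in $G-D$ are $O(r\log n)$. Both oracles look up precomputed information about pairs of ports.

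**On oracle (a).** A decision tree node cannot afford to store a whole path. We cut an ordinary shortest path into short segments, and treat a segment as broken whenever a small ball around its highest vertex contains a failure. This test needs only the name of that vertex. It may raise false alarms, but every surviving vertex discarded as a result is covered by the ports. An induction that splits the optimal path at its midpoint then gives stretch $1+\epsilon$.

**On oracle (b).** A surviving path of length at most $r$ is covered entirely by ports. It therefore suffices to record which ports are adjacent.

### 1.3 More Related Work

**Low-degree hierarchies.** Duan and Pettie introduced the high-degree hierarchy [DP10] and the low-degree hierarchy [DP20] for connectivity queries, using both together with Euler tours. Bhattacharya et al. [BFSW26] give a simple and fast construction of the low-degree hierarchy, again for connectivity.

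The closest recent work is by Long [Lon26], who extends the low-degree hierarchy to distances using length-constrained vertex expanders. The idea of a hierarchy of trees with low degree, low diameter and low overlap appears there. Lemma 2.1 obtains the version we need by a direct argument. For polynomially bounded integer lengths, Long's randomized oracle has stretch $O(k^6)$, space $\tilde O(d^2n^{1+1/k})$ and total query time $\tilde O(d^5n^{1/k})$. We do not match that tradeoff between space and stretch. It does not reach stretch $1+\epsilon$, and we know of no earlier proof of part (a) other than [DGR21].

**Borrowed tools.** Algorithm 1 combines region growing [Awe85, AP90] with a standard multiplicative-weights argument. Lemma 2.4 is the Chinese remainder sieve of [EGH07]. It plays the role of the random set families that [DGR21] take from [DK11]. The auxiliary query graph and the rounding of weights go back to [CCFK17].

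### 1.4 Notation

Logarithms are binary, and $\lambda=\lfloor\log n\rfloor+1$, so that $n<2^\lambda$. We assume $n\ge3$, $d\le n$, $W\ge4$, $1/n\le\epsilon\le1$ and $u\ne v$. A memory word holds a distance or a pointer.

We write $\delta_F(x,y)$ for distance in a graph $F$, and $\delta_F(x,C)=\min_{y\in C}\delta_F(x,y)$. A distance is $\infty$ if there is no path, in particular if an endpoint is not in $F$. A path $P$ has length $|P|$, and $P[x,y]$ is its part from $x$ to $y$. Its *interior* is obtained by removing both endpoints. As in [DGR21], concatenated paths, including those we report, may repeat vertices.

## 2 Ports in a Low-Degree Hierarchy

### 2.1 Greedy Low-Degree Trees

**Lemma 2.1.** *Given $U\subseteq V$ and $R>0$, we can compute in polynomial time a set $S\subseteq V$ with $|S|\le|U|/2$, and at most $|U|$ subtrees of $G$, such that:*

*a) every tree has diameter at most $2\lambda R$;*

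*b) every vertex lies in at most $\lambda$ trees, and its degrees in them sum to at most $4\lambda$;*

*c) if $X\subseteq V\setminus S$ meets $U$ and $G[X]$ has diameter at most $R$, then some tree contains all of $X\cap U$.*

*Proof.* Call the vertices of $U$ *terminals*, and run Algorithm 1. Here $\mu(\cdot)$ is the total mass of a set of vertices. One pass through lines 5–9 is a *round*.

**Algorithm 1.**

```
 1  G' ← G;  S ← ∅;  give every vertex mass 1 and no charges
 2  while G' contains a terminal z:
 3      T ← the one-vertex tree z
 4      repeat
 5          C ← V(T)
 6          while some terminal x ∉ T is within distance R of C in G':
 7              P ← a shortest path from x to C in G'
 8              y ← the first vertex of P in T;  add P[x,y] to T;  charge y
 9              if y has 2λ charges: add y to S and delete y from G'
10      until μ(T) ≤ 2μ(C)
11      output T and delete C from G'
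12      set the masses in C to 0 and double the masses in V(T) \ C
```

Each execution of line 8 adds a terminal to $T$, and each tree causes its root $z$ to be deleted. So the algorithm runs in polynomial time and outputs at most $|U|$ trees.

*Masses.* Line 12 changes the total mass by $\mu(T)-2\mu(C)\le0$, so the total never exceeds $n<2^\lambda$. A tree starts with mass at least $1$, and its mass more than doubles in every round but the last. Hence it is built in at most $\lambda$ rounds. A vertex lying in $t$ trees has its mass doubled by each of the first $t-1$, so $t\le\lambda$.

*Charges.* Each charge brings a terminal into a tree, so there are at most $\lambda|U|$ charges in total. Thus $|S|\le|U|/2$. A vertex receives at most two edges when it enters a tree, and one further edge per charge. It is charged at most $2\lambda$ times over the whole execution, which proves b).

*Proof of a).* We claim that throughout a round,
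$$\delta_T(w,C)\le\min\{R,\ \delta_{G'}(w,C)\}\qquad\text{for all }w\in T.$$
Initially the left side is $0$, and deletions from $G'$ can only increase the right side. If line 8 adds $w$, then, since $P$ is a shortest path to $C$,
$$\delta_T(w,C)\le|P[w,y]|+\delta_T(y,C)\le|P[w,y]|+\delta_{G'}(y,C)=\delta_{G'}(w,C)\le R.$$
This proves the claim. So each round increases the weighted depth of $T$ by at most $R$, and a) follows.

*Proof of c).* Every terminal is eventually deleted and $X\cap S=\emptyset$, so line 11 deletes some vertex of $X$. Consider the first time it does. Just before that, $G[X]$ is a subgraph of $G'$ and $C$ meets $X$. Hence every terminal in $X$ is within distance $R$ of $C$ in $G'$. The loop in line 6 has ended, so all these terminals are in $T$. ∎

### 2.2 The Low-Degree Hierarchy

Fix a *scale* $r>0$. Everything in the rest of Section 2 depends on $r$, and different scales are built independently.

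Let $U_1=V$. For $i=1,\dots,\lambda$, apply Lemma 2.1 in $G$ with $U=U_i$ and $R=4r$, and let $U_{i+1}$ be the resulting set $S$. Then $U_{\lambda+1}=\emptyset$, and there are fewer than $2n$ trees in total.

The *level* $l(z)$ of a vertex $z$ is the largest $i$ with $z\in U_i$. Let $G_i$ be the subgraph induced by the vertices of level at most $i$, and define the ball
$$B_t(z)=\{y:\delta_{G_{l(z)}}(z,y)\le t\}.$$
Each vertex of $B_t(z)$ is joined to $z$ by a path of length at most $t$ inside the ball. A *top* of a path is any vertex of highest level on it. The following is immediate.

**Observation 2.2.** *A path of length at most $t$ with top $z$ lies in $B_t(z)$.*

Let $z$ have level $i$. The set $B_{2r}(z)$ avoids $U_{i+1}$ and induces a graph of diameter at most $4r$. By Lemma 2.1 c), some tree of the $i$-th application contains $B_{2r}(z)\cap U_i$. Fix one such tree and call it $T(z)$. Note that $z\in T(z)$.

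We say that a vertex $f$ *affects* the trees $T(z)$ for which $f\in B_r(z)$.

**Lemma 2.3.** *Every vertex $f$ affects at most $\lambda^2$ trees.*

*Proof.* Fix a level $i$, and a vertex $z_0$ of level $i$ with $f\in B_r(z_0)$, if there is one. Every vertex $z$ of level $i$ with $f\in B_r(z)$ has $z_0\in B_{2r}(z)\cap U_i$, and hence $z_0\in T(z)$. At most $\lambda$ trees of the $i$-th application contain $z_0$. Now sum over the levels. ∎

### 2.3 Ports

**Blocks.** The *tour* of a tree is the vertex sequence of a closed walk that traverses each edge twice. A vertex of degree $g$ occurs in it at most $g+1$ times. By Lemma 2.1 b), each vertex occurs at most $5\lambda^2$ times in all tours together.

A *block* is a run of $2^j$ consecutive entries of a tour, for some $j\ge0$. Its *anchor* is its first entry. There are $\tilde O(n)$ blocks, every single vertex is a block, and every run of consecutive entries is a union of two blocks. A block is a walk in its tree. So each of its vertices is joined to the anchor by a tree path inside the block, of length at most $8\lambda r$.

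**Classes.** Number the trees by distinct positive integers below $2n$. For each $q$ among the first $d\lambda^3+1$ primes and each residue modulo $q$, the trees whose numbers have that residue form a *class*. The empty set is also a class. There are $\tilde O(d^2)$ classes.

**Lemma 2.4.** *Let $\mathcal F$ be a set of at most $d\lambda^2$ trees. Every tree $T\notin\mathcal F$ lies in a class disjoint from $\mathcal F$.*

*Proof.* The numbers of $T$ and of a tree in $\mathcal F$ differ by a positive integer below $2^{\lambda+1}$, which has at most $\lambda$ prime divisors. So one of our primes $q$ divides none of these differences. Take the class of $T$ modulo $q$. ∎

**Definition 2.5.** Let $I$ be a block and $K$ a class. The *port* $Y(I,K)$ is the union of $I$ with all balls $B_r(z)$ such that $T(z)\in K$ and some edge of weight at most $r$ joins a vertex of $I$ to a vertex of $B_r(z)$. The anchor of the port is the anchor of $I$.

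There are $\tilde O(nd^2)$ ports, each identified by its pair $(I,K)$. Note that $Y(I,\emptyset)=I$.

**Live ports.** Given $D$, call a tree *affected* if some failure affects it. There are at most $d\lambda^2$ affected trees. Removing all occurrences of failures from their tours leaves at most $6d\lambda^2$ runs. We write these as a union of at most $12d\lambda^2$ blocks, the *residual blocks*.

A query also chooses a set of $\tilde O(d)$ *marked* vertices outside $D$. We then use the following terms.

- A block is *live* if it is a residual block or a single marked vertex.
- A class is *live* if it contains no affected tree.
- A port $Y(I,K)$ is *live* if both $I$ and $K$ are live.

Let $Z$ be the union of the live blocks. Thus $Z$ consists of the marked vertices and the surviving vertices of affected trees. Put
$$Z^+=\{x:\delta_{G-D}(x,Z)\le r\},\qquad \beta=8\lambda+3.$$

**Lemma 2.6.**

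*a) Every vertex of a live port is joined to its anchor by a path in $G-D$ of length at most $\beta r$. In particular, live ports avoid $D$.*

*b) Let $P$ be a simple path in $G-D$ of length at most $r$. If $P$ starts in a live block $I$ and has no other vertex in $Z$, then $P$ lies in a live port $Y(I,K)$.*

*c) Every vertex of $Z^+$ lies in a live port.*

*Proof.* a) Let $Y(I,K)$ be live. The block $I$ avoids $D$. So does every ball $B_r(z)$ in Definition 2.5, because $T(z)$ is not affected. From a vertex of such a ball, go to $z$, then to the joining edge, and across it into $I$. This costs at most $3r$. From a vertex of $I$, the tree path to the anchor costs at most $8\lambda r$.

b) If $P$ is a single vertex, take $K=\emptyset$. Otherwise let $P'$ be $P$ without its first vertex, and let $z$ be a top of $P'$. Since $z\in T(z)$ and $z\notin Z\cup D$, the tree $T(z)$ is not affected. By Lemma 2.4 it lies in a live class $K$. The ball $B_r(z)$ contains $P'$, and the first edge of $P$ joins it to $I$. So $P$ lies in $Y(I,K)$.

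c) Apply b) to a shortest path in $G-D$ from $Z$ to the vertex. ∎

**What is stored.** For each scale in use, both oracles store:

- the levels, the trees (with parent pointers and unweighted depths) and their tours;
- for each vertex, its occurrences in the tours and the trees it affects;
- distance and next-hop tables for each $G_i$;
- for each port and each vertex in it, a constant-size witness of membership: a position in $I$ and, if needed, the vertex $z$ and the joining edge.

This takes $\tilde O(n^2d^2)$ space and polynomial time. A query can list its $\tilde O(d^3)$ live ports in $\tilde O(d^3)$ time, and can test membership in a ball in constant time. The path of Lemma 2.6 a) can be output in time linear in its number of vertices.

## 3 A $(1+\epsilon)$-Stretch Oracle

Until Section 3.4 we assume $W=n^{O(1)}$. Set
$$k=\lceil\log_{3/2}(nW)\rceil,\qquad \eta=\frac{\epsilon}{8k},\qquad L=\lceil2\beta/\eta\rceil=O(\epsilon^{-1}\log^2n).$$
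We use the $O(\log n)$ scales $r=2^i\eta/\beta$, for integers $0\le i\le\log(nW)$.

### 3.1 Data Structure

Fix a scale $r$ and abbreviate $B'(z)=B_{r/3}(z)$. For a vertex $z$ and a level $j$, let
$$\mathrm{ban}(z,j)=\{x:\ l(x)\ge j\ \text{ and }\ B'(x)\cap B'(z)\ne\emptyset\}.$$

For each pair of ports $Y,Y'$ we build a decision tree. Each node $\alpha$ has a set $\mathrm{avoid}(\alpha)\subseteq V$, which is empty at the root and is used only in preprocessing. A node is processed as follows.

1. Let $Q$ be a shortest path in $G$ from $Y$ to $Y'$ whose interior is disjoint from $\mathrm{avoid}(\alpha)$. If there is none, or if $|Q|>Lr$, then $\alpha$ is a leaf, called a *dead end*.
2. Otherwise, partition the interior vertices of $Q$ greedily into maximal subpaths of length at most $r/3$, called *segments*. Each segment but the last, together with the next edge, is longer than $r/3$. So there are at most $3L+1$ segments.
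3. For each segment, store its ends $x,y$ and a top $z$. These tops are the *centers* of $\alpha$. Replace each segment by the tabulated shortest $x$-$y$ path in $G_{l(z)}$, and call the resulting path the *route* of $\alpha$. Store only the endpoints and the length of the route.
4. If $\alpha$ has depth less than $d$ (the root has depth $0$), create a child $ch(\alpha,z,j)$ for each center $z$ and each level $j$. Its set is $\mathrm{avoid}(\alpha)\cup\mathrm{ban}(z,j)$.

A segment with top $z$ lies in $G_{l(z)}$, so its replacement is no longer than the segment. Together they form a closed walk through $z$ in $G_{l(z)}$, of length at most $2r/3$. Every vertex of this walk is therefore in $B'(z)$. Thus:

$$\text{the route has length at most }|Q|\text{, and the balls }B'(z)\text{ of the centers cover its interior.}\tag{1}$$

Each node takes $O(L\lambda)$ space, has $O(L\lambda)$ children, and is built in polynomial time. Over all scales and pairs of ports, the space is
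$$\tilde O(n^2d^4)\cdot(L\lambda)^{O(d)}=n^2(\epsilon^{-1}\log n)^{O(d)}.$$

### 3.2 Query Algorithm

Algorithm 2 searches one decision tree.

**Algorithm 2.** $\mathrm{Search}(Y,Y',D)$

```
1  α ← the root of the decision tree of Y, Y'
2  loop
3      if α is a dead end: return ∞
4      if B'(z) avoids D for every center z of α: return the length of its route
5      z ← a center of α such that B'(z) meets D
6      f ← a failure of highest level in B'(z)
7      α ← ch(α, z, l(f))
```

To answer a query $(u,v,D)$, we build an undirected graph $H$.

- The vertices of $H$ are $u$, $v$, and the anchors of the residual blocks of all scales. There are $\tilde O(d)$ of them.
- At every scale we mark all vertices of $H$. The anchor of every live port is then a vertex of $H$.
- For each scale $r$ and each pair $Y,Y'$ of live ports at that scale, we join their anchors by an edge of weight $\mathrm{Search}(Y,Y',D)+2\beta r$.

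The answer is $\delta_H(u,v)$.

By Lemma 3.2 below, a search visits at most $d+1$ nodes, and it spends $O(dL)$ time at each. There are $\tilde O(d^6)$ searches, so the query takes $\tilde O(d^8\epsilon^{-1})$ time.

### 3.3 Proof of Correctness

The next two lemmas concern a single scale. The first shows that a search discards only failed vertices and vertices near $Z$.

**Lemma 3.1.** *Suppose $B'(z)$ meets $D$, and let $j$ be the highest level of a failure in $B'(z)$. Then $\mathrm{ban}(z,j)\subseteq Z^+\cup D$.*

*Proof.* Let $x\in\mathrm{ban}(z,j)\setminus D$. Walk inside $B'(x)$ from $x$ to a vertex of $B'(x)\cap B'(z)$. Continue inside $B'(z)$, first to $z$ and then to a failure. Each of the three parts can be taken of length at most $r/3$. Stop at the first failure $f$ encountered, and call the resulting path $P$.

If $f\in B'(x)$, then $l(f)\le l(x)$ by the definition of a ball. If $f\in B'(z)$, then $l(f)\le j\le l(x)$. In either case $P$ has a top $w\ne f$, and $w$ has not failed. By Observation 2.2 we have $f\in B_r(w)$. So $T(w)$ is affected and $w\in Z$. The path $P[x,w]$ avoids $D$ and has length at most $r$, so $x\in Z^+$. ∎

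**Lemma 3.2.** *Let $Y,Y'$ be live ports.*

*a) The search stops at depth at most $d$. If it returns a finite value, this is the length of a path from $Y$ to $Y'$ in $G-D$.*

*b) Let $P$ be a path from $Y$ to $Y'$ in $G-D$, with $|P|\le Lr$, whose interior avoids $Z^+$. Then $\mathrm{Search}(Y,Y',D)\le|P|$.*

*Proof.* a) Suppose lines 5–6 choose $z$ and $f$. Every vertex $x$ with $f\in B'(x)$ has $l(x)\ge l(f)$ and $f\in B'(x)\cap B'(z)$. So $x\in\mathrm{ban}(z,l(f))$, and $x$ is not a center of any later node. Hence $f$ is never chosen again, and after at most $|D|$ descents the search returns in line 3 or 4.

If it returns in line 4, the interior of the route avoids $D$ by (1). Its endpoints avoid $D$ because they lie in live ports.

b) By Lemma 3.1, every visited node $\alpha$ has $\mathrm{avoid}(\alpha)\subseteq Z^+\cup D$. So $P$ is a candidate for the path $Q$ of $\alpha$. Therefore $\alpha$ is not a dead end, and its route has length at most $|P|$ by (1). ∎

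**Theorem 3.3.** $\delta_{G-D}(u,v)\le\delta_H(u,v)\le(1+\epsilon)\,\delta_{G-D}(u,v)$.

*Proof.* By Lemmas 2.6 a) and 3.2 a), the ends of each finite-weight edge of $H$ are joined by a path in $G-D$ no longer than that edge. This gives the first inequality.

For the second, we prove by induction on $i\ge0$ that for all $s,t\in V(H)$,
$$\Delta:=\delta_{G-D}(s,t)<(3/2)^i\quad\Longrightarrow\quad\delta_H(s,t)\le(1+4\eta)^i\Delta.$$
This is trivial if $s=t$, which covers $i=0$ because weights are at least $1$. Otherwise $1\le\Delta<nW$. Work at the scale $r$ with $\eta\Delta/2<\beta r\le\eta\Delta$, and note that $\Delta\le Lr$.

Let $P$ be a shortest $s$-$t$ path in $G-D$. Its endpoints are marked, so they lie in $Z^+$. Let $x$ be the last vertex of $P$ in $Z^+$ with $|P[s,x]|\le\Delta/2$, and let $y$ be the next vertex of $P$ in $Z^+$. Then $|P[y,t]|<\Delta/2$, and the interior of $P[x,y]$ avoids $Z^+$.

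By Lemma 2.6 c), there are live ports containing $x$ and $y$ respectively. Let $s'$ and $t'$ be their anchors. Lemmas 2.6 a) and 3.2 b) give
$$
\begin{aligned}
\delta_{G-D}(s,s')&\le|P[s,x]|+\eta\Delta,\\
\delta_H(s',t')&\le|P[x,y]|+2\eta\Delta,\\
\delta_{G-D}(t',t)&\le|P[y,t]|+\eta\Delta.
\end{aligned}
$$
Since $\eta\le1/8$, the first and third distances are at most $2\Delta/3<(3/2)^{i-1}$. Apply the induction hypothesis to these two pairs and add:
$$\delta_H(s,t)\le(1+4\eta)^{i-1}(\Delta+4\eta\Delta)=(1+4\eta)^i\Delta.$$

Finally, every finite distance is less than $(3/2)^k$, and $(1+4\eta)^k\le e^{\epsilon/2}\le1+\epsilon$. ∎

**Retrieving the path.** Expand each edge of a shortest $u$-$v$ path in $H$ into its route and two paths from Lemma 2.6 a). A route is recovered from its stored endpoints, its triples $(x,y,z)$ and the next-hop tables. Each expanded edge contributes at least one edge of $G$, and each replaced segment is preceded by an edge. So the time is linear in the number of reported edges.

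### 3.4 From Bounded Weights to Arbitrary Weights

Now let $W$ be arbitrary. We first run the oracle of Section 4, which does not depend on the present section. It either reports that $u$ and $v$ are disconnected in $G-D$, or finds $\rho\in\{2^i:0\le i\le\lceil\log(nW)\rceil\}$ with
$$\rho/2<\delta_{G-D}(u,v)\le A\rho,\qquad\text{where }A=O(d\log^3n).$$

For each possible $\rho$, form $G^\rho$ from $G$ by deleting the edges heavier than $A\rho$ and raising all weights below $\epsilon\rho/(2n)$ to that value. The ratio between any two weights in $G^\rho$ is at most $2nA/\epsilon=n^{O(1)}$. So, after rescaling, we can preprocess the oracle above for each $G^\rho$. A query uses only the graph $G^\rho$ for the value $\rho$ that was found.

No path is shorter in $G^\rho$ than in $G$. A shortest $u$-$v$ path of $G-D$ survives in $G^\rho$, and its length grows by at most $\epsilon\rho/2<\epsilon\,\delta_{G-D}(u,v)$. The stretch is therefore $(1+\epsilon)^2\le1+3\epsilon$, and we replace $\epsilon$ by $\epsilon/3$.

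The space is multiplied by $O(\log(nW))$, which also covers the oracle of Section 4. The query time increases by an additive $\tilde O(d^4\log\log W)$. This proves Theorem 1.1 (a).

## 4 An $O(d\log^3 n)$-Stretch Oracle

Let $A=(12d\lambda^2+1)(2\beta+1)=O(d\log^3n)$. We give a test at scale $r$ that distinguishes $\delta_{G-D}(u,v)\le r$ from $\delta_{G-D}(u,v)>Ar$, and then search over the scales.

### 4.1 Preprocessing Algorithm

Use the scales $r=2^i$, for integers $0\le i\le\lceil\log(nW)\rceil$. At each scale, for each port $Y$ and block $J$, store one edge of weight at most $r$ joining a vertex of $Y$ to a vertex of $J$, if there is one. Together with the data of Section 2, this takes $\tilde O(n^2d^2\log(nW))$ space and polynomial time.

### 4.2 Query Algorithm

For the test at scale $r$, mark $u$ and $v$, and build an undirected graph $\Gamma$ on the live blocks. Join $I$ and $J$ if an edge is stored for $J$ and some live port $Y(I,K)$. The test answers *Yes* exactly when the blocks $\{u\}$ and $\{v\}$ are connected in $\Gamma$. There are $\tilde O(d^3)$ live ports and $\tilde O(d)$ live blocks, so it takes $\tilde O(d^4)$ time.

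**Lemma 4.1.**

*a) If $\delta_{G-D}(u,v)\le r$, the test answers Yes.*

*b) If the test answers Yes, then $\delta_{G-D}(u,v)\le Ar$.*

*Proof.* a) Let $P$ be a shortest $u$-$v$ path in $G-D$, and let $u=x_0,x_1,\dots,x_t=v$ be its vertices in $Z$, in order. Choose live blocks $I_i\ni x_i$, with $I_0=\{u\}$ and $I_t=\{v\}$. By Lemma 2.6 b), the path $P[x_i,x_{i+1}]$ without its last vertex lies in a live port $Y(I_i,K)$. The last edge of $P[x_i,x_{i+1}]$ joins this port to $I_{i+1}$. So $I_i$ and $I_{i+1}$ are equal or adjacent in $\Gamma$.

b) Every live block is a live port. By Lemma 2.6 a), the anchors of adjacent blocks are therefore joined in $G-D$, through the stored edge, by a path of length at most $(2\beta+1)r$. A simple path in $\Gamma$ has at most $12d\lambda^2+1$ edges. Concatenating gives a $u$-$v$ path in $G-D$ of length at most $Ar$. ∎

If the test answers *No* at the largest scale, then $u$ and $v$ are disconnected in $G-D$, and we return $\infty$.

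Otherwise, regard scale $1/2$ as answering *No*, which is consistent with $\delta_{G-D}(u,v)\ge1$. Run a binary search on the exponents, maintaining a lower scale that answers *No* and an upper scale that answers *Yes*. (The answers need not be monotone.) After $O(\log\log(nW))$ tests we have a scale $\rho$ that answers *Yes* while $\rho/2$ answers *No*. By Lemma 4.1,
$$\rho/2<\delta_{G-D}(u,v)\le A\rho.$$
We return $A\rho$, which has stretch at most $2A$. The path in the proof of Lemma 4.1 b) can be output from the stored edges and witnesses in time linear in its number of edges. This proves Theorem 1.1 (b).
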